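\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sy}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aff}{\mathrm{Aff}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}

\title{An inverse source problem for anisotropic nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We consider the quasilinear elliptic system
\[
\nabla\cdot\big((\sigma+q\,Du^TDu)\nabla u\big)=F \quad\text{in }\Omega\subset\R^3,
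\]
which describes a St Venant--Kirchhoff solid under a load. The tensor fields $\sigma$ and $q$ and the source $F$ are all unknown. We prove that the tractions produced by arbitrarily small boundary displacements determine all $21$ elastic moduli of a smooth, inhomogeneous, fully anisotropic body, together with the load. The body is assumed to be close to a homogeneous one with at least one positive Poisson ratio. The load is assumed to be small and parallel to a fixed plane, as a weight is. An unknown initial stress is also recovered, up to the natural gauge of relabelling the material points. For homogeneous bodies the load may have arbitrary direction. In linear elasticity the load is not determined even if the moduli are known.

The proof does not solve the linear inverse problem of elasticity. We continue the data analytically to deformations that flatten the body into a plane. There the transverse displacement solves a scalar anisotropic conductivity equation whose coefficient is the stress, and the recent solution of the smooth anisotropic Calder\'on problem applies. Each such deformation leaves its own gauge, and we eliminate these gauges by an inequality of Korn type.

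\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary and fix $\alpha\in(0,1)$. Let $\Sy$ be the space of real symmetric $3\times3$ matrices with the inner product $A:A'=\tr(AA')$, and let $a\odot b=\frac12(a\otimes b+b\otimes a)$. For $u=(u^1,u^2,u^3):\overline\Omega\to\R^3$ we put $B(u)=Du^TDu$. We study the system
\begin{equation}\label{eq:main}
\begin{cases}
\nabla\cdot\big((\sigma+qB(u))\nabla u^a\big)=F^a & \text{in }\Omega,\quad a=1,2,3,\\
u=f & \text{on }\p\Omega,
\end{cases}
\end{equation}
where $\sigma(x)\in\Sy$, $q(x)$ is a linear map $\Sy\to\Sy$, and $F(x)\in\R^3$. We call $m=(\sigma,q,F)$ a \emph{medium} and write
\[
S(x,B)=\sigma(x)+q(x)B,\qquad
\|m\|=\|\sigma\|_{C^{1,\alpha}(\overline\Omega)}+\|q\|_{C^{1,\alpha}(\overline\Omega)}+\|F\|_{C^{0,\alpha}(\overline\Omega)}.
\]

These are the equilibrium equations of a solid that obeys Hooke's law, when the strain $\frac12(B(u)-I)$ is not linearized \cite{Cia88}. The map $u$ is the deformation, $S$ is the second Piola--Kirchhoff stress, $2q$ is the elasticity tensor, $S(x,I)$ is the initial stress, and $-F$ is the body force. The medium is \emph{stress free} if $S(x,I)\equiv0$. The basic example of a source is $F=-\rho\mathbf g$, where $\rho(x)$ is the density and $\mathbf g$ is the constant acceleration of gravity.

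We work near a homogeneous medium $m_0=(-q_0I,q_0,0)$. Here $q_0:\Sy\to\Sy$ is symmetric and positive definite, and
\begin{equation}\label{eq:Poisson}
q_0^{-1}(a\otimes a):(k\otimes k)<0\quad\text{for some orthogonal unit vectors }a,k.
\end{equation}
This says that some Poisson ratio is positive: pulling in the direction $a$ makes the body thinner in the direction $k$. An isotropic tensor satisfies \eqref{eq:Poisson} exactly when its Lam\'e parameter $\lambda$ is positive. No material symmetry of $q_0$ is assumed.

Theorem \ref{thm:wp} gives a number $\delta>0$ such that, if $\|m-m_0\|\le\delta$ and $f$ belongs to
\[
\mathcal N_\delta=\{f\in C^{2,\alpha}(\p\Omega;\R^3):\|f-\id\|_{C^{2,\alpha}(\p\Omega)}<\delta\},
\]
then \eqref{eq:main} has a unique solution near the identity. The Dirichlet-to-Neumann map (DN map) sends $f$ to the traction,
\[
\Lambda_m:\mathcal N_\delta\to C^{1,\alpha}(\p\Omega;\R^3),\qquad
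\Lambda_m(f)^a=\nu\cdot S(x,B(u))\nabla u^a\big|_{\p\Omega},
\]
where $\nu$ is the outer unit normal.

\begin{itemize}
\item \textbf{Inverse source problem:} Does $\Lambda_m$ determine both the elastic law and the load?
\end{itemize}

Liimatainen and Jaiswal \cite{LJ26} asked this question for the scalar equation $\nabla\cdot((\sigma+qu)\nabla u)=F$, and recovered $\sigma$ and $F$ when $q$ is known. In \eqref{eq:main} the coefficient is again an affine function of the state. Now, however, its slope $q$ is an unknown tensor, and the linearization at rest is the system of anisotropic elasticity.

\begin{remark}\label{rem:linear}
For linear elasticity the answer is negative, even if the tensor is constant and known and the load is a weight. Let $L(D)$ be the $3\times3$ elasticity operator, let $0\neq\chi\in C_c^\infty(\Omega)$, and put $\varphi=\operatorname{adj}L(D)(\chi e_1)$. Adding $\varphi$ to all solutions preserves their Cauchy data and changes the load by $(\det L(D)\chi)e_1\neq0$.
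\end{remark}

The nonlinear problem has a different gauge. Let $\Phi$ be a diffeomorphism of $\overline\Omega$ with $\Phi|_{\p\Omega}=\id$, and let $J=\det D\Phi$. Define the medium $\Phi^*m$ by
\begin{equation}\label{eq:gauge}
\begin{split}
(\Phi^*S)(x,B)&=J\,D\Phi^{-1}\,S\big(\Phi(x),D\Phi^{-T}B\,D\Phi^{-1}\big)\,D\Phi^{-T},\\
\Phi^*F&=J\,F\circ\Phi ,
\end{split}
\end{equation}
where $D\Phi^{-1}$ denotes the inverse matrix of $D\Phi$. If $u$ is a solution for $m$, then $u\circ\Phi$ is a solution for $\Phi^*m$ with the same boundary value and traction. This follows by changing variables in
\begin{equation}\label{eq:weak}
\int_\Omega S(x,B(u))\nabla u^a\cdot\nabla\varphi+F^a\varphi\,dx=\int_{\p\Omega}\big(\nu\cdot S\nabla u^a\big)\varphi,\qquad\varphi\in C^\infty(\overline\Omega).
\end{equation}
The two media describe the same body with its points labelled differently. Our main result states that there is no other obstruction.

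\begin{theorem}\label{thm:main}
Let $q_0$ satisfy \eqref{eq:Poisson}. There is $\eps>0$, depending only on $\Omega$, $\alpha$ and $q_0$, with the following property. Let $m=(\sigma,q,F)$ and $\tilde m=(\tilde\sigma,\tilde q,\tilde F)$ be media of class $C^\infty(\overline\Omega)$ with
\[
\|m-m_0\|\le\eps,\qquad\|\tilde m-m_0\|\le\eps,\qquad F^3=\tilde F^3=0.
\]
Suppose that $\Lambda_m=\Lambda_{\tilde m}$ on some nonempty open subset of $\mathcal N_\delta$. Then
\[
m=\Phi^*\tilde m
\]
for a smooth diffeomorphism $\Phi$ of $\overline\Omega$ with $\Phi|_{\p\Omega}=\id$. If both media are stress free, then
\[
\sigma=\tilde\sigma,\qquad q=\tilde q\qquad\text{and}\qquad F=\tilde F\quad\text{in }\Omega.
\]
\end{theorem}

In particular, the elasticity tensor and the density of a stress free body under its own weight are determined together. For homogeneous bodies we can drop the condition on the direction of the load.

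\begin{theorem}\label{thm:hom}
Let $q_0$ satisfy \eqref{eq:Poisson} and let $\eps>0$ be sufficiently small. Let $\|m-m_0\|\le\eps$ and $\|\tilde m-m_0\|\le\eps$, where $\sigma,q,\tilde\sigma,\tilde q$ are constant and $F,\tilde F\in C^{0,\alpha}(\overline\Omega;\R^3)$. If $\Lambda_m=\Lambda_{\tilde m}$ on a nonempty open subset of $\mathcal N_\delta$, then $m=\tilde m$.
\end{theorem}

\begin{remark}
$\bullet$ Both media in Theorem \ref{thm:main} are variable. They need not be analytic or agree at the boundary, and only the norm $\|\cdot\|$ of $m-m_0$ and $\tilde m-m_0$ has to be small. After a rotation, the plane $\{x_3=0\}$ containing the loads can be any plane.

$\bullet$ The result is local in the space of media. We do not prove uniqueness for bodies with large variations, or for inhomogeneous bodies under loads that are not parallel to a plane.

$\bullet$ The measured displacements may be as small as we like, but the proof uses the exact form of the nonlinearity in \eqref{eq:main}. It does not give uniqueness for the linear DN map of anisotropic elasticity.

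$\bullet$ Theorem \ref{thm:main} relies on the uniqueness theorem for the scalar anisotropic Calder\'on problem in the preprint \cite{OAI26a}, stated below as Theorem \ref{thm:Calderon}. Theorem \ref{thm:hom} does not use it.
\end{remark}

\subsection{Earlier works}
For linear isotropic elasticity, Nakamura and Uhlmann \cite{NU94} and Eskin and Ralston \cite{ER02} proved uniqueness when the shear modulus is close to a constant. Global results in three dimensions appeared in \cite{OAI26b,DD26}. For anisotropic tensors, C\^arstea, Honda and Nakamura \cite{CHN18} treated the piecewise constant case. For the dynamic problem, generic boundary determination was obtained recently in \cite{ISSW26}, where interior uniqueness is stated as a conjecture. We know of no earlier interior uniqueness theorem for an open set of smooth anisotropic tensors in three dimensions, for either the linear or the nonlinear static system.

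The closest work on \eqref{eq:main} is that of Nakamura and Sun \cite{NS94}, who considered isotropic St Venant--Kirchhoff materials without a load and reduced the problem to the linear one. Johansson and Kian \cite{JK26} recovered nonlinear elastic parameters that do not depend on the position.

The use of nonlinearity as a tool goes back to \cite{KLU18} and, for elliptic equations, to \cite{FO20,LLLS21}. Liimatainen and Lin \cite{LL24} found that it can remove the gauge of an inverse source problem. This was developed for other scalar equations in \cite{LJ26,LLW26}. C\^arstea \cite{Car24} recovered an anisotropic conductivity with the help of a prescribed nonlinear term, and C\^arstea and Ghosh \cite{CG26} recovered a source from large boundary data. The proof of Theorem \ref{thm:hom} is in the spirit of these two papers. The need to show that the diffeomorphisms obtained from different linearizations coincide already arose in the work of Sun and Uhlmann \cite{SU97} on scalar equations. Analytic dependence on the data in finite elasticity is classical, see \cite{Val88}.

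\subsection{Method of proof}
The DN map is real analytic. We may therefore continue it from the identity along any path of affine deformations on which the linearized system stays elliptic. Ellipticity holds as long as the stress is positive definite. By \eqref{eq:Poisson}, the body can be pulled under such a stress until its thickness becomes zero. These collapsed states are not measured; they are reached by analytic continuation only.

All three components of $u$ solve scalar equations with one and the same coefficient $S(x,B(u))$. At a collapsed state $u^3=0$, and a perturbation of $u^3$ does not change $B(u)$ to first order. The perturbation thus solves a scalar conductivity equation, just as the deflection of a taut membrane does. By \cite{OAI26a}, the stress field of each collapsed state is then determined up to a diffeomorphism.

It remains to separate the law from the deformation, while the source is unknown and the diffeomorphism depends on the state. We write the resulting relations as one first order system for all these unknowns. The main step is to show that, for finitely many suitably chosen states, the symbol of this system is injective once the gauge \eqref{eq:gauge} is fixed. Plancherel's theorem then gives an estimate without loss of derivatives, in which the nonlinear terms can be absorbed.

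\section{Preliminaries}\label{sec:prelim}

We identify $P\in\R^{2\times3}$ with the $3\times3$ matrix whose third row is zero. Put $S_0(B)=q_0(B-I)$ and define the open set of \emph{collapsed states}
\[
\mathcal P=\{P\in\R^{2\times3}:\ \rank P=2,\ S_0(P^TP)>0\}.
\]

\begin{lemma}\label{lem:states}
The set $\mathcal P$ is nonempty. Moreover, there is $P_\infty\in\R^{2\times3}$ such that $q_0(P_\infty^TP_\infty)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Poisson}, $E=q_0^{-1}(a\otimes a+\eta I)$ has a negative eigenvalue for small $\eta>0$, and $q_0E>0$. For some $t>0$ the matrix $I+tE$ is positive semidefinite and singular, so it equals $P^TP$ with $P\in\R^{2\times3}$. Then $S_0(P^TP)>0$, and a small perturbation of $P$ has rank two.

There is also $B_+>0$ with $q_0B_+>0$. Otherwise some $H\ne0$ would separate the cone of positive definite matrices from its image under $q_0$. This gives $H\ge0$ and $q_0H\le0$, contradicting $q_0H:H>0$. The first singular matrix on the segment from $B_+$ to $E$ is the required $P_\infty^TP_\infty$.
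\end{proof}

Until the end of Section \ref{sec:relation} we fix $P_0,\dots,P_N\in\mathcal P$ and write $B_i=P_i^TP_i$. These states will be chosen in Lemma \ref{lem:symbol}, in a way that depends only on $q_0$. Constants denoted by $C$ depend only on $\Omega$, $\alpha$, $q_0$ and the chosen states.

For $\kappa\in\R$ let $m^\kappa=(\kappa^2\sigma,q,\kappa^3F)$. If $u$ is a solution for $m$, then $\kappa u$ is a solution for $m^\kappa$, and the traction is multiplied by $\kappa^3$. Let $\mathcal K$ consist of all pairs $(RB^{1/2},\kappa)$ such that $R\in SO(3)$, $\kappa\ge0$, and $(B,\kappa^2)$ lies on one of the segments from $(I,1)$ to
\[
(B_0,1),\ \dots,\ (B_N,1),\ (P_\infty^TP_\infty,0).
\]
The set $\mathcal K$ is compact and connected. By the polar decomposition of singular matrices, it contains $(P_i,1)$ and $(RP_\infty,0)$ for all $i$ and all $R\in SO(3)$. Each $(P,\kappa)\in\mathcal K$ satisfies
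\begin{equation}\label{eq:taut}
q_0(P^TP-\kappa^2I)>0,\qquad\text{or else}\qquad P\in SO(3),\ \kappa=1.
\end{equation}

\begin{theorem}[Well-posedness]\label{thm:wp}
There are $r,\delta>0$ with the following property. Let $\|m-m_0\|\le\delta$, $(P,\kappa_0)\in\mathcal K$ and
\begin{equation}\label{eq:U}
\|f-Px\|_{C^{2,\alpha}(\p\Omega)}<\delta,\qquad|\kappa-\kappa_0|<\delta.
\end{equation}
Then the problem \eqref{eq:main} for $m^\kappa$ has exactly one solution with $\|u-Px\|_{C^{2,\alpha}(\overline\Omega)}<r$, and
\begin{equation}\label{eq:close}
\|u-Px\|_{C^{2,\alpha}(\overline\Omega)}\le C\big(\|f-Px\|_{C^{2,\alpha}(\p\Omega)}+|\kappa-\kappa_0|+\|m-m_0\|\big).
\end{equation}
The solution and its traction $\Lambda_m^\kappa(f)$ are real analytic in $(f,\kappa)$ on the connected open set $\mathcal U$ obtained as the union of the sets \eqref{eq:U}. If $m$ and $f$ are smooth, then so is $u$.
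\end{theorem}

\begin{proof}
The map
\[
(u,m,\kappa)\mapsto\Big(\nabla\cdot\big((\kappa^2\sigma+qB(u))\nabla u\big)-\kappa^3F,\ u|_{\p\Omega}\Big)
\]
is a continuous polynomial with values in $C^{0,\alpha}(\overline\Omega)\times C^{2,\alpha}(\p\Omega)$. It sends $(Px,m_0,\kappa_0)$ to $(0,Px)$. The derivative in $u$ of its first component at this point is the constant coefficient operator
\begin{equation}\label{eq:L}
(Lv)^a=\nabla\cdot\Big(\Sigma\nabla v^a+q_0(P^TDv+Dv^TP)P^Te_a\Big),\qquad\Sigma=q_0(P^TP-\kappa_0^2I).
\end{equation}
For $b,\xi\neq0$ its Legendre--Hadamard form is
\[
(\Sigma\xi\cdot\xi)|b|^2+2\,q_0(\xi\odot P^Tb):(\xi\odot P^Tb),
\]
which is positive in both cases of \eqref{eq:taut}. Hence $-L$ is coercive on $H^1_0(\Omega)$. By Schauder theory \cite{ADN64}, $v\mapsto(Lv,v|_{\p\Omega})$ is an isomorphism between the above H\"older spaces. The inverses are uniformly bounded because $\mathcal K$ is compact.

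The analytic implicit function theorem now gives existence, uniqueness, analyticity and \eqref{eq:close}, with constants uniform on $\mathcal K$. If two of the sets \eqref{eq:U}, with centres $P$ and $P'$, intersect, then $|P-P'|\le C\delta$. After decreasing $\delta$, both solutions lie within distance $r$ of $Px$ and so coincide. Higher regularity follows by iterating the Schauder estimates.
\end{proof}

We always take $\eps\le\delta$. Suppose that $\Lambda_m=\Lambda_{\tilde m}$ near some $f_0\in\mathcal N_\delta$. Local uniqueness gives $\Lambda_m^\kappa(f)=\kappa^3\Lambda_m(f/\kappa)$ for $(f,\kappa)$ near $(f_0,1)$, and the same holds for $\tilde m$. By analyticity,
\begin{equation}\label{eq:cont}
\Lambda_m^\kappa(f)=\Lambda_{\tilde m}^\kappa(f)\qquad\text{for all }(f,\kappa)\in\mathcal U.
\end{equation}

\section{Linearization at collapsed states}\label{sec:lin}

From here to the end of Section \ref{sec:conclusion} we assume the hypotheses of Theorem \ref{thm:main} and take $\kappa=1$. Let $u_i$ and $\tilde u_i$ be the solutions for $m$ and $\tilde m$ with boundary value $P_ix$. Their stress fields are
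\[
\Sigma_i(x)=S(x,B(u_i)),\qquad\tilde\Sigma_i(x)=\tilde S(x,B(\tilde u_i)).
\]
They are smooth on $\overline\Omega$, and by \eqref{eq:close}
\begin{equation}\label{eq:Sigmaclose}
\|\Sigma_i-S_0(B_i)\|_{C^{1,\alpha}}+\|\tilde\Sigma_i-S_0(B_i)\|_{C^{1,\alpha}}\le C\eps.
\end{equation}
In particular they are positive definite when $\eps$ is small. Since $F^3=0$, the function $u_i^3$ solves $\nabla\cdot(\Sigma_i\nabla u_i^3)=0$ with zero boundary value. Thus $u_i^3=0$, and likewise $\tilde u_i^3=0$.

For a positive definite matrix field $\Sigma$, let $N_\Sigma h=\nu\cdot\Sigma\nabla z|_{\p\Omega}$, where $\nabla\cdot(\Sigma\nabla z)=0$ and $z|_{\p\Omega}=h$.

\begin{lemma}\label{lem:scalar}
We have $N_{\Sigma_i}=N_{\tilde\Sigma_i}$ for $i=0,\dots,N$.
\end{lemma}

\begin{proof}
Let $h\in C^\infty(\p\Omega)$ and let $u_t$ be the solution for $m$ with boundary value $f_t=P_ix+the_3$. Put $\Sigma_t=S(x,B(u_t))$. The third equation in \eqref{eq:main} gives $\Lambda_m^1(f_t)^3=tN_{\Sigma_t}h$. As $t\to0$ we have $\Sigma_t\to\Sigma_i$ in $C^{1,\alpha}$. Therefore
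\[
N_{\Sigma_i}h=\lim_{t\to0}t^{-1}\Lambda_m^1(f_t)^3.
\]
The same formula holds for $\tilde m$, and \eqref{eq:cont} proves the claim.
\end{proof}

\section{Solution to the linearized problem}\label{sec:sol}

We use the following result, which is the case of the main theorem of \cite{OAI26a} in which the measured patch is the whole boundary.

\begin{theorem}[\cite{OAI26a}]\label{thm:Calderon}
Let $g$ and $\tilde g$ be smooth Riemannian metrics on a compact connected manifold $M$ with nonempty boundary, $\dim M\ge3$. Suppose that for every $h\in C^\infty(\p M)$ the $g$-harmonic and $\tilde g$-harmonic extensions of $h$ have equal Dirichlet energies. Then $g=\Phi^*\tilde g$ for a smooth diffeomorphism $\Phi$ of $M$ with $\Phi|_{\p M}=\id$.
\end{theorem}

\begin{lemma}\label{lem:Phi}
For each $i$ there is a smooth diffeomorphism $\Phi_i$ of $\overline\Omega$, equal to the identity on $\p\Omega$, such that $\|\Phi_i-\id\|_{C^2(\overline\Omega)}\le C\eps$ and
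\begin{equation}\label{eq:stress}
S(x,B(u_i))=(\Phi_i^*\tilde S)\big(x,B(\tilde u_i\circ\Phi_i)\big).
\end{equation}
\end{lemma}

\begin{proof}
In dimension three the metric $g=(\det\Sigma)\Sigma^{-1}$ has Dirichlet energy $\int_\Omega\Sigma\nabla z\cdot\nabla z$. Lemma \ref{lem:scalar} and Theorem \ref{thm:Calderon} therefore give a boundary fixing diffeomorphism $\Phi_i$ with
\[
\Sigma_i=(\det D\Phi_i)\,D\Phi_i^{-1}(\tilde\Sigma_i\circ\Phi_i)\,D\Phi_i^{-T}.
\]
Since $B(\tilde u_i\circ\Phi_i)=D\Phi_i^T(B(\tilde u_i)\circ\Phi_i)D\Phi_i$, this is \eqref{eq:stress}.

Let $H:\overline\Omega\to\R^3$ solve $\nabla\cdot(\Sigma_i\nabla H)=0$ with $H|_{\p\Omega}=\id$, and define $\tilde H$ in the same way from $\tilde\Sigma_i$. Uniqueness for the Dirichlet problem gives $H=\tilde H\circ\Phi_i$. By \eqref{eq:Sigmaclose}, both $H$ and $\tilde H$ are within $C\eps$ of the identity in $C^{2,\alpha}$. When $\tilde H$ is extended by the identity outside $\Omega$, it is a small Lipschitz perturbation of the identity of $\R^3$. It is thus a diffeomorphism of $\overline\Omega$, and the estimate follows from $\Phi_i=\tilde H^{-1}\circ H$.
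\end{proof}

\section{Relation between the unknowns}\label{sec:relation}

We fix the gauge by means of the state $P_0$. Put
\[
m'=\Phi_0^*\tilde m,\qquad\Psi_i=\Phi_0^{-1}\circ\Phi_i,\qquad\hat u_i=\tilde u_i\circ\Phi_i,
\]
and denote the law and the source of $m'$ by $S'$ and $F'$. Then $\hat u_i$ is a solution for $\Psi_i^*m'$, and by \eqref{eq:cont} it has the same boundary value and traction as $u_i$. By Lemma \ref{lem:Phi}, the coefficients of $S'$ are within $C\eps$ of those of $S_0$ in $C^1$, and
\begin{equation}\label{eq:small}
|F'|+|D\Psi_i-I|+|D\hat u_i-P_i|+|Du_i-P_i|\le C\eps\quad\text{in }\Omega.
\end{equation}

Let $\Aff$ be the finite dimensional space of affine maps $\Sy\to\Sy$. Our unknowns are
\[
Q=S'-S:\Omega\to\Aff,\qquad X_i=\Psi_i-\id:\Omega\to\R^3,\qquad w_i=\hat u_i-u_i:\Omega\to\R^2 .
\]
We extend them by zero to $\R^3$. Note that $X_i,w_i\in H^1_0(\Omega)$ and $X_0=0$. Set
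\[
\mathcal E=\|Q\|_{L^2}+\sum_{i=0}^N\big(\|DX_i\|_{L^2}+\|Dw_i\|_{L^2}\big).
\]
For $B\in\Sy$ and $Y\in\R^{3\times3}$ define
\begin{equation}\label{eq:M}
\mathcal M_B(Y)=(\tr Y)S_0(B)-YS_0(B)-S_0(B)Y^T-q_0(Y^TB+BY).
\end{equation}

\begin{lemma}\label{lem:system}
For every $i$ and every $\varphi\in C_c^\infty(\R^3)$,
\begin{gather}
\big\|Q(\cdot,B_i)+\mathcal M_{B_i}(DX_i)+q_0(P_i^TDw_i+Dw_i^TP_i)\big\|_{L^2}\le C\eps\,\mathcal E,\label{eq:sys1}\\
\Big|\int_{\R^3}\big(S_0(B_i)\nabla w_i^a-S_0(B_0)\nabla w_0^a\big)\cdot\nabla\varphi\Big|\le C\eps\,\mathcal E\,\|\nabla\varphi\|_{L^2},\qquad a=1,2.\label{eq:sys2}
\end{gather}
\end{lemma}

\begin{proof}
We write \eqref{eq:stress} as
\[
0=\big(\Psi_i^*S'-S'\big)(x,B(\hat u_i))+\big[S'(x,B(\hat u_i))-S'(x,B(u_i))\big]+Q(x,B(u_i)).
\]
In the first term, use the definition \eqref{eq:gauge}. Replacing $S'(\Psi_i(x),\cdot)$ by $S'(x,\cdot)$ there causes an error of at most $C\eps|X_i|$. What remains is a smooth function of $DX_i$, of the coefficients of $S'(x,\cdot)$ and of $B(\hat u_i)$, and it vanishes when $DX_i=0$. At $(0,S_0,B_i)$ its derivative in the first variable is $\mathcal M_{B_i}$. By \eqref{eq:small}, the first term is therefore
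\[
\mathcal M_{B_i}(DX_i)+O\big(\eps(|X_i|+|DX_i|)\big).
\]
Since $B(\hat u_i)-B(u_i)=D\hat u_i^TDw_i+Dw_i^TDu_i$, the second term is
\[
q_0(P_i^TDw_i+Dw_i^TP_i)+O(\eps|Dw_i|).
\]
The third term is $Q(x,B_i)+O(\eps|Q|)$. Poincar\'e's inequality gives \eqref{eq:sys1}.

The solutions $u_i$ and $\hat u_i$ have the same stress field $\Sigma_i$ and the same traction. Subtracting their identities \eqref{eq:weak} yields
\begin{equation}\label{eq:w}
\int_\Omega\Sigma_i\nabla w_i^a\cdot\nabla\varphi=-\int_\Omega(\Psi_i^*F'-F)^a\varphi .
\end{equation}
Subtract from this the same identity for $i=0$, in which $\Psi_0=\id$. The right hand side becomes
\[
-\int_\Omega(\Psi_i^*F'-F')^a\varphi=\int_\Omega(\Psi_i^*F')^a\,(\varphi\circ\Psi_i-\varphi).
\]
Its absolute value is at most
\[
C\eps\int_0^1\!\!\int_\Omega|X_i(x)|\,|\nabla\varphi(x+tX_i(x))|\,dx\,dt\le C\eps\|X_i\|_{L^2}\|\nabla\varphi\|_{L^2},
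\]
because the maps $x\mapsto x+tX_i(x)$ are uniformly bi-Lipschitz on $\R^3$. Now \eqref{eq:sys2} follows from \eqref{eq:Sigmaclose}.
\end{proof}

\section{Injectivity of the symbol}\label{sec:symbol}

This section is purely algebraic and involves only $q_0$. Fix a unit vector $\omega\in\R^3$. For $B\in\Sy$ and $X,z\in\R^3$ put
\begin{gather*}
s(B)=S_0(B)\omega\cdot\omega,\qquad\Gamma z=q_0(\omega\odot z)\,\omega,\\
M_BX=\mathcal M_B(X\otimes\omega)=(X\cdot\omega)S_0(B)-2X\odot S_0(B)\omega-2q_0(\omega\odot BX).
\end{gather*}
The matrix $\Gamma$ is symmetric and positive definite, since $\Gamma z\cdot z'=q_0(\omega\odot z):(\omega\odot z')$. Applying the matrix $M_BX$ to $\omega$, we find
\begin{equation}\label{eq:T}
(M_BX)\,\omega=-T(B)X,\qquad T(B)=s(B)I+2\Gamma B.
\end{equation}
Note that
\begin{equation}\label{eq:Tsym}
\Gamma^{-1/2}T(B)\Gamma^{1/2}=s(B)I+2\Gamma^{1/2}B\,\Gamma^{1/2}
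\end{equation}
is symmetric. Let $d(B)=\det T(B)$. The map $M_B:\R^3\to\Sy$ is injective whenever $d(B)\ne0$. By \eqref{eq:Tsym}, this holds for $B=P^TP$ with $P\in\mathcal P$.

\subsection{Eliminating the source}

\begin{lemma}\label{lem:source}
Let $Q\in\Aff$ and $\gamma\in\R^2$. Suppose that for all $P\in\mathcal P$, with $B=P^TP$,
\begin{equation}\label{eq:range}
Q(B)+\frac{2}{s(B)}\,q_0(\omega\odot P^T\gamma)\in\Ran M_B .
\end{equation}
Then $\gamma=0$.
\end{lemma}

\begin{proof}
The states $P$ and $-P$ have the same $B$. Subtracting their conditions \eqref{eq:range}, we obtain for each $P\in\mathcal P$ a vector $X$ with $M_BX=2s(B)^{-1}q_0(\omega\odot P^T\gamma)$. With $\Sigma=S_0(B)$ and $z=BX+s(B)^{-1}P^T\gamma$, this reads
\begin{equation}\label{eq:Xz}
(X\cdot\omega)\Sigma-2X\odot\Sigma\omega-2q_0(\omega\odot z)=0.
\end{equation}
We regard \eqref{eq:Xz} as a $6\times6$ linear system for $(X,z)$. Its determinant $\Delta(\Sigma)$ is a homogeneous cubic polynomial on $\Sy$.

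This polynomial is not zero. Indeed, let $\omega,\omega',\omega''$ be orthonormal and take $\Sigma=2\,\omega\odot\omega'+\omega''\otimes\omega''$. Applying \eqref{eq:Xz} to $\omega$ gives $\Gamma z=0$, so $z=0$. Pairing with $\omega''\otimes\omega''$ then gives $X\cdot\omega=0$. Hence $X\odot\omega'=0$ and $X=0$.

The map $(t,P)\mapsto t(P^TP-I)$ is a submersion from $(0,\infty)\times\mathcal P$ to $\Sy$. To see this, let $k$ be a unit vector in $\ker P$. Variations of $P$ produce all $H\in\Sy$ with $Hk\cdot k=0$, while $(P^TP-I)k\cdot k=-1$. By homogeneity, $\Delta(S_0(P^TP))\ne0$ for some $P\in\mathcal P$. For this $P$ we get $X=z=0$, so $P^T\gamma=0$. Since $P$ has rank two, $\gamma=0$.
\end{proof}

\subsection{The gauge does not depend on the state}

We use the basic properties of the dimension of semialgebraic sets \cite{BCR98}. Let
\[
Z=\{B\in\Sy: M_B\text{ is not injective}\}.
\]

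\begin{lemma}\label{lem:Z}
The semialgebraic set $Z$ has dimension at most $3$.
\end{lemma}

\begin{proof}
Fix $X\neq0$. The map $B\mapsto M_BX$ is affine, and its linear part is the symmetric operator on $\Sy$ with the bilinear form
\[
\beta(E,E')=(X\cdot\omega)\,q_0E:E'-q_0E:\mathcal AE'-q_0\mathcal AE:E',\qquad\mathcal AE=2\,\omega\odot EX.
\]
Consider the subspaces $V_0=\{E:EX=0\}$ and $V_1=\{\omega\odot b:b\cdot X=0\}$, of dimensions $3$ and $2$.

If $X\cdot\omega\ne0$, normalize $X\cdot\omega=1$. Then $\mathcal A=0$ on $V_0$ and $\mathcal A$ is the identity on $V_1$. So $\beta$ is positive definite on $V_0$ and negative definite on $V_1$, and $\rank\beta\ge5$.

If $X\cdot\omega=0$, then $\mathcal A=0$ on $V_1$, so $\beta$ vanishes on $V_1\times V_1$. Given $0\neq E=\omega\odot b\in V_1$, choose $E'\in\Sy$ with $2E'X=b$. Then $\mathcal AE'=E$ and $\beta(E,E')=-q_0E:E\neq0$. Thus $V_1$ is a two dimensional isotropic subspace that meets the kernel of $\beta$ trivially, and $\rank\beta\ge4$.

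Consequently $\{B:M_BX=0\}$ has dimension at most $1$ in the first case and at most $2$ in the second. The directions of $X$ form sets of dimension $2$ and $1$, respectively.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $Q\in\Aff$ satisfy $Q(B)\in\Ran M_B$ for all $B=P^TP$ with $P\in\mathcal P$. Then there is a single $X_*\in\R^3$ such that $Q(B)=M_BX_*$ for all $B\in\Sy$.
\end{lemma}

\begin{proof}
By \eqref{eq:T}, the preimage of $Q(B)$ under $M_B$ is given by the rational function
\[
X(B)=-T(B)^{-1}Q(B)\,\omega .
\]
The polynomial $d(B)\big(Q(B)-M_BX(B)\big)$ vanishes at $B=P^TP$ for $P$ in the open set $\mathcal P$, and hence for all $P\in\R^{2\times3}$. For $k\neq0$ let $\Sy_k=\{B\in\Sy:Bk=0\}$, a space of dimension three. Its positive semidefinite elements have the form $P^TP$ and contain an open subset of $\Sy_k$. Therefore
\begin{equation}\label{eq:QX}
Q(B)=M_BX(B)\qquad\text{whenever }B\in\Sy_k\text{ and }d(B)\ne0.
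\end{equation}

\emph{Step 1: for almost every $k$ we have $\dim(Z\cap\Sy_k)\le1$.} For $E\in\Sy$, let
\[
A(E)=(q_0E\,\omega\cdot\omega)I+2\Gamma^{1/2}E\,\Gamma^{1/2}
\]
be the linear part of \eqref{eq:Tsym}. We have $A(\omega\otimes\omega)>0$, so $d(t\,\omega\otimes\omega)\neq0$ for large $|t|$. Hence
\begin{equation}\label{eq:rankone}
p\mapsto d(p\otimes p)\quad\text{and}\quad p\mapsto d(-p\otimes p)\quad\text{are nonzero polynomials.}
\end{equation}
It follows that the matrices of rank one in $Z$ form a set of dimension at most $2$. Now consider
\[
\{(k,B):|k|=1,\ B\in Z,\ Bk=0\}.
\]
Its part with $\rank B=2$ has dimension at most $3$ by Lemma \ref{lem:Z}. The part with $\rank B=1$ has dimension at most $2+1$, and the part with $B=0$ has dimension at most $2$. So almost every fibre over the sphere $|k|=1$ has dimension at most $1$.

\emph{Step 2: $X$ is constant on $\Sy_k$.} Let $\mathcal O$ be the set of $k\neq0$ for which $A(E)>0$ for some $E\in\Sy_k$. This set is open, and it contains every $k\perp\omega$. Fix $k\in\mathcal O$ with $\dim(Z\cap\Sy_k)\le1$. The pairs $(B,E)\in\Sy_k\times\Sy_k$ for which the line $B+\R E$ meets $Z$ form a set of dimension at most $1+3+1<6$.

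Take a pair outside this set with $A(E)>0$, and consider the rational function $t\mapsto X(B+tE)$ on $\mathbb C$. By \eqref{eq:Tsym}, $T(B+tE)$ is similar, through a fixed matrix, to $A_0+tA(E)$ with $A_0$ symmetric. Thus $T(B+tE)$ is invertible for nonreal $t$, and its inverse is $O(|t|^{-1})$ at infinity. So our function is bounded at infinity and has no nonreal poles. It has no real poles either, by \eqref{eq:QX} and the injectivity of $M_{B+tE}$ for every real $t$. It is therefore constant.

We have shown that the derivative of $X|_{\Sy_k}$ at $B$ in the direction $E$ vanishes for almost every $(B,E)$ in a nonempty open set. Hence $X$ equals a constant $X_k$ on $\Sy_k$, and $Q(B)=M_BX_k$ for all $B\in\Sy_k$.

\emph{Step 3: the constants agree.} By Step 1 and \eqref{eq:rankone}, we can choose linearly independent $k_1,k_2,k_3$ to which Step 2 applies, and such that $d(p\otimes p)\ne0$ for each $p=k_i\times k_j$, $i\ne j$. This matrix $p\otimes p$ lies in $\Sy_{k_i}\cap\Sy_{k_j}$, and $M_{p\otimes p}$ is injective. Thus $X_{k_1}=X_{k_2}=X_{k_3}=:X_*$. The affine map $B\mapsto Q(B)-M_BX_*$ vanishes on the three subspaces $\Sy_{k_i}$. They span $\Sy$, so it vanishes identically.
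\end{proof}

\subsection{Choice of the states}

From now on $\omega$ varies. Recall that $s$ and $M_B$ depend on it continuously.

\begin{lemma}\label{lem:symbol}
There are $P_0,\dots,P_N\in\mathcal P$ and $c>0$, depending only on $q_0$, with the following property. For all unit vectors $\omega$, all $Q\in\Aff$, all $X_i\in\R^3$ with $X_0=0$, and all $w_i\in\R^2$,
\begin{multline}\label{eq:symbol}
\sum_{i=0}^N\Big(\big|Q(B_i)+M_{B_i}X_i+2q_0(\omega\odot P_i^Tw_i)\big|+\big|s(B_i)w_i-s(B_0)w_0\big|\Big)\\
\ge c\Big(|Q|+\sum_{i=0}^N\big(|X_i|+|w_i|\big)\Big).
\end{multline}
\end{lemma}

\begin{proof}
Choose any $P_0\in\mathcal P$ and first fix $\omega$. For $P\in\mathcal P$, let $W_P\subset\Aff\times\R^2$ be the subspace of pairs $(Q,\gamma)$ satisfying \eqref{eq:range}. Let $W$ be the subspace on which the expression in \eqref{eq:range} vanishes for $P=P_0$. If $(Q,\gamma)$ lies in $W$ and in every $W_P$, then $\gamma=0$ by Lemma \ref{lem:source}, and $Q(B)=M_BX_*$ by Lemma \ref{lem:rigid}. Since $Q(B_0)=0$ and $M_{B_0}$ is injective, $X_*=0$ and $Q=0$. The space $\Aff\times\R^2$ is finite dimensional, so
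\[
W\cap W_{P_1}\cap\dots\cap W_{P_N}=\{0\}
\]
for finitely many states $P_1,\dots,P_N$.

Suppose that the left hand side of \eqref{eq:symbol} vanishes for these states, and put $\gamma=s(B_0)w_0$. Then $w_i=\gamma/s(B_i)$, and $(Q,\gamma)$ lies in the above intersection. So $Q=0$ and $w_i=0$. Finally $X_i=0$, because $M_{B_i}$ is injective.

Thus the linear map underlying \eqref{eq:symbol} is injective at $\omega$, and then also at all nearby unit vectors. It remains injective when further states are added to the list, again because each $M_{B_i}$ is injective and $s(B_i)>0$. Compactness of the unit sphere gives one finite list that works for all $\omega$, and a uniform constant $c$.
\end{proof}

\section{Concluding the proof}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the states of Lemma \ref{lem:symbol} in Sections \ref{sec:prelim}--\ref{sec:relation}. Let $\mathcal F$ be the Fourier transform on $\R^3$. For $\xi\ne0$ put
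\[
\omega=\xi/|\xi|,\qquad\mathsf Q=\mathcal FQ(\xi),\qquad\mathsf X_i=\sqrt{-1}\,|\xi|\,\mathcal FX_i(\xi),\qquad\mathsf w_i=\sqrt{-1}\,|\xi|\,\mathcal Fw_i(\xi).
\]
The zero extensions of $X_i$ and $w_i$ belong to $H^1(\R^3)$. Hence $\mathcal F(DX_i)=\mathsf X_i\otimes\omega$ and $\mathcal F(Dw_i)=\mathsf w_i\otimes\omega$. By Plancherel's theorem, \eqref{eq:sys1} and \eqref{eq:sys2} give
\begin{gather*}
\big\|\mathsf Q(B_i)+M_{B_i}\mathsf X_i+2q_0(\omega\odot P_i^T\mathsf w_i)\big\|_{L^2}\le C\eps\,\mathcal E,\\
\big\|s(B_i)\mathsf w_i-s(B_0)\mathsf w_0\big\|_{L^2}\le C\eps\,\mathcal E .
\end{gather*}
We apply \eqref{eq:symbol} to the real and imaginary parts at each $\xi$ and take $L^2$ norms. This yields
\[
\mathcal E\le C\eps\,\mathcal E .
\]
If $\eps$ is so small that $C\eps<1$, then $\mathcal E=0$.

In particular $Q=0$, which means that $S'=S$. Also $w_0=0$, so \eqref{eq:w} with $i=0$ shows that the first two components of $F'$ and $F$ agree. Their third components are zero. Thus $m=m'=\Phi_0^*\tilde m$, which is the first assertion.

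Suppose now that both media are stress free, and put $G=D\Phi_0^TD\Phi_0$. From \eqref{eq:gauge} and $\tilde S(\cdot,I)=0$ we get
\[
q(x)\big(G(x)-I\big)=S(x,G(x))=(\Phi_0^*\tilde S)(x,G(x))=0 .
\]
For small $\eps$ the map $q(x)$ is invertible, so $G=I$. Hence $\Phi_0$ is a rigid motion. As it fixes $\p\Omega$ pointwise, it is the identity, and $m=\tilde m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
We use \eqref{eq:cont} near $\kappa=0$. Let $R\in SO(3)$, let $P\in\R^{3\times3}$ be close to $RP_\infty$, and put $B=P^TP$. For small $\eps$ we have $qB>0$. Since $\sigma$ and $q$ are constant, $Px$ solves the equation for $m^\kappa$ except for the source $\kappa^3F$. The solution with boundary value $Px$ therefore has the expansion
\[
u=Px+\kappa^3v+O(\kappa^4)\quad\text{in }C^{2,\alpha}(\overline\Omega).
\]
Here $v|_{\p\Omega}=0$ and $Lv=F$, where $L$ is the operator \eqref{eq:L} with $q$ in place of $q_0$ and with $\Sigma=qB$. The traction is
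\[
P(qB+\kappa^2\sigma)\nu+\kappa^3\p_Lv+O(\kappa^4),
\]
where $\p_L$ is the conormal derivative of $L$. The same expansions hold for $\tilde m$.

Take $P$ invertible. The terms of orders $0$ and $2$ give $qB=\tilde qB$ and $\sigma=\tilde\sigma$. These $B$ fill an open subset of $\Sy$, so $q=\tilde q$. For every $P$ as above, the terms of order $3$ now show that $v-\tilde v$ has zero Cauchy data and solves $L(v-\tilde v)=F-\tilde F$.

Next take $P=RP'$ with $P'\in\R^{2\times3}$ close to $P_\infty$, and let $e=Re_3$. Then $P^Te=0$. By \eqref{eq:L}, the function $z=e\cdot(v-\tilde v)$ solves
\[
\nabla\cdot\big((qB)\nabla z\big)=e\cdot(F-\tilde F)
\]
with zero Cauchy data. Green's formula shows that the entire function
\[
\zeta\mapsto\int_\Omega e\cdot(F-\tilde F)(x)\exp(\zeta\cdot x)\,dx
\]
vanishes on the cone $\{\zeta\in\mathbb C^3:(qB)\zeta\cdot\zeta=0\}$. So does each homogeneous term of its Taylor series. The quadratic form $qB$ is nondegenerate in three variables, hence irreducible, so it divides all these terms. Varying $P'$ produces infinitely many pairwise nonproportional forms $qB$. Thus the entire function is zero, and $e\cdot(F-\tilde F)=0$. Since $R$ was arbitrary, $F=\tilde F$.
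\end{proof}

\end{document}
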